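\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{D}[thm]{Definition}

\title{Torsion anomalous intersections in all characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a subvariety of dimension $d$ of a torus, or of a power of a CM elliptic curve, over a number field. The conjecture on torsion anomalous varieties fails modulo primes, because every point over a finite field is torsion. We prove that a statistical form of it holds at all primes simultaneously. If $r\ge d+2$, then all but a proportion $O(Q^{-\delta})$ of the connected subgroups of codimension $r$ meet $V$, in every characteristic, only in points of order at most $Q$. No transversality is assumed, the constant is linear in the height and degree of $V$, and the proof works with random systems of equations, for which $d+2$ is optimal. The method extends to schemes of finite type over $\Z$ and to families of elliptic curves. We deduce a version of the Ailon--Rudnick Conjecture for varying isogenies and any variety of codimension two.
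\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a number field. Let $G$ be either $\Gm$ or an elliptic curve over $k$ with all its endomorphisms defined over $k$, and put $R=\End(G)$. Varieties are irreducible over $k$. A subvariety of $G^N$ is \emph{weak-transverse} if it lies in no proper algebraic subgroup.

A variety $V\subseteq G^N$ of dimension $d$ is not expected to meet a subgroup of codimension greater than $d$. The conjectures of Bombieri, Masser and Zannier, of Zilber and of Pink say that finitely many torsion anomalous subvarieties account for all exceptions; see \cite{Zan}. Checcoli, Veneziano and Viada \cite{CVV} proved this for weak-transverse varieties of codimension two in powers of CM elliptic curves, with bounds explicit in $V$. Curves in abelian varieties were settled by Habegger and Pila \cite{HP}. Proofs of the general conjecture have recently appeared in the preprints \cite{O1,O2}, and one was announced by Alp\"oge; see \cite{DO} for an account. We use none of these results.

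\medskip

Much less is known when the primes are taken into account. Let $\cG$ be the standard model of $G$ over $\cS=\Spec\cO_k[1/\Delta]$, where $\Delta=1$ for $\Gm$ and $\Delta$ is the discriminant of an integral Weierstrass equation otherwise. The closure $\cV$ of $V$ in $\cG^N$ has dimension $d+1$. Its intersection with the closure $\cB$ of a subgroup $B$ is therefore unlikely when $B$ has codimension at least $d+2$. However, every closed point of $\cV$ is torsion, so every closed point is torsion anomalous. One can only ask how large $\cV\cap\cB$ is, and how often.

If $V$ is a point, this is a question on greatest common divisors. For multiplicatively independent positive integers $a,b$, Bugeaud, Corvaja and Zannier \cite{BCZ} proved that $\log\gcd(a^m-1,b^m-1)=o(m)$. Ailon and Rudnick \cite{AR} conjectured that this gcd is as small as possible for infinitely many $m$, and Silverman \cite{Sil} extended the conjecture to other groups. For varieties of positive dimension, resultants bound the primes at which a given subgroup has a new intersection \cite{CKSZ,KMS,BCMOS}. The closest work is that of Campagna and Dill \cite{CD} on tori. For a subgroup defined by exponents of size at most $X$, they bound the logarithmic size of the unlikely intersection, without multiplicities, by $O(X^{d+1})$. For weak-transverse $V$ they conjecture the bound $o(X^{d+1})$, with multiplicities, and prove it for $d=0$.

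We show that, for most subgroups, the intersection does not grow at all.

\begin{D}
A closed subset of $\cG^N$ is \emph{$Q$-bounded} if each of its points, whatever its characteristic, is torsion of order at most $Q$.
\end{D}

Our main result is the following. Heights and degrees are defined in Section~\ref{ingredients}.

\begin{thm}\label{main}
Let $G$ be $\Gm$ or an elliptic curve with CM. Let $V\subseteq G^N$ be any variety of dimension $d$, and let $d+2\le r<N$. For all $Q,D\ge1$, among the connected subgroups $B$ of codimension $r$ and degree at most $D$, the proportion for which $\cV\cap\cB$ is not $Q$-bounded is at most
\[
c\,(h(V)+\deg V)\,\min(Q,D)^{-\delta}.
\]
Here $\delta=1/(32N^3)$, and $c$ does not depend on $V$, $Q$ or $D$.

For an elliptic curve without CM the same holds if $r\ge d+3$. It also holds for $r=d+2$ if $V$ is weak-transverse and $N>2d+2$.
\end{thm}

The primes at which $\cV$ might meet $\cB$ can be exponentially large in a power of $\deg B$, far beyond the range where the equations of $B$ are equidistributed. The theorem controls all of them at once.

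\begin{cor}\label{nonew}
Under the hypotheses of Theorem~\ref{main}, for every $\varepsilon>0$ there is a finite set $\Sigma$ of primes with the following property. For $B$ in a set of lower density at least $1-\varepsilon$, and for every prime $\fp\notin\Sigma$, each point of $\cV\cap\cB$ above $\fp$ is the reduction of a torsion point of $V\cap B$.
\end{cor}

\begin{proof}
Choose $Q$ so that $\cV\cap\cB$ is $Q$-bounded outside a set of upper density $\varepsilon$, and put $m=Q!$. Let $\Sigma$ consist of the primes dividing $m\Delta$ and the primes below the vertical components of $\cV\cap\cG^N[m]$. A point of $\cV\cap\cB$ above $\fp\notin\Sigma$ then lifts to a point of $V\cap G^N[m]$. As $B$ has good reduction at $\fp$, it also lifts to a torsion point of $B$ of order prime to $\fp$. The two lifts agree, because reduction is injective on such points.
\end{proof}

Theorem~\ref{main} follows from a result in which $\Spec\cO_k$ plays no special role. In the \emph{general setting}, $\cS$ is the spectrum of a finitely generated ring, and $\cG$ is either $\Gm$ or an elliptic curve over $\cS$ given by a Weierstrass equation. The ring $R$ is $\Z$, or an imaginary quadratic order acting on the elliptic curve $\cG$. We put
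\[
f=\operatorname{rank}_\Z R,\qquad
w=\begin{cases}1&\text{for }\Gm,\\2&\text{for an elliptic curve,}\end{cases}
\qquad \tau=w/f.
\]
So $\tau=1$ for $\Gm$ and in the CM case, and $\tau=2$ otherwise.

A vector $a\in R^N$ defines a homomorphism $\cG^N\to\cG$. An integral closed subscheme $Y\subseteq\cG^N$ has a \emph{module of relations}
\[
L_Y=\{a\in R^N: Y\subseteq\ker a\},
\]
and is \emph{weak-transverse} if $L_Y=0$. It also has a \emph{weight} $\wt(Y)$, defined in Section~\ref{ingredients}. The weight of a closed point is the logarithm of the cardinality of its residue field. The weight of the closure of a variety $V$ is comparable to $h(V)+\deg V$.

Let $\cM(X)$ be the set of $r\times N$ matrices over $R$ whose rows have Euclidean norm at most $X$. Densities of sets of matrices refer to $\cM(X)$ as $X\to\infty$. Implied constants depend only on $\cG/\cS$, $R$, $N$, $r$, a fixed projective embedding, and any parameter shown as a subscript.

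\begin{thm}\label{general}
In the general setting, let $\cV\subseteq\cG^N$ be an integral closed subscheme of Krull dimension $n$. Assume one of the following:
\begin{enumerate}
\item[(a)] $r\ge n+\tau$;
\item[(b)] $\tau=2$, $r=n+1$, $N>2n$, and $\cV$ is weak-transverse.
\end{enumerate}
Then, for all $Q,X\ge1$ and $\eta>0$, the proportion of $M\in\cM(X)$ for which $\cV\cap\ker M$ is not $Q$-bounded is
\[
\ll_\eta \wt(\cV)\,\min(Q^{1/N},X^f)^{-1+\eta}.
\]
\end{thm}

For $\tau=1$, condition (a) says exactly that the intersection is unlikely. This includes varieties over a finite field, with the same codimension as in the conjecture of Zilber and Pink. Proposition~\ref{sharp} shows that $r=n$ does not suffice.

We can also count the components. Call $Y\subseteq\cV$ \emph{maximal for its relations} if it is an irreducible component of $\cV\cap\bigcap_{a\in L_Y}\ker a$. When $\cV$ is the closure of $V$, this holds for every closed point which is not the reduction of a torsion point of $V$. For a closed point, the index $[R^N:L_Y]$ is the cardinality of the $R$-module generated by its coordinates.

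\begin{thm}\label{mean}
Let $\tau=1$, and let $\cV\subseteq\cG^N$ be weak-transverse of Krull dimension $n$.
\begin{enumerate}
\item For $Q\ge1$, the subschemes $Y\subseteq\cV$ which are maximal for their relations and satisfy $[R^N:L_Y]\le Q$ have total weight $\ll_\eta\wt(\cV)\,Q^{n+n/N+\eta}$.
\item If $r>n$ and $N>n$, then the total weight of the irreducible components of $\cV\cap\ker M$ is $\ll\wt(\cV)$ on average over $M\in\cM(X)$, uniformly in $X\ge1$.
\end{enumerate}
\end{thm}

For a point $V$, part (1) is the classical estimate of Matthews \cite{Mat} and of Gupta and Murty \cite{GM}. If $V$ is geometrically irreducible and has no torsion points, the Lang--Weil estimate at the primes of norm at most $Q/4$ shows that the exponent cannot be smaller than $n$. Part (2) replaces the bound $O(X^n)$ of \cite{CD} by $O(1)$ on average.

\medskip

The proofs use the Arithmetic B\'ezout Theorem and the geometry of numbers. Ordering the equations of a subgroup by size and keeping only a few of them is a device of \cite{BMZ} and \cite{CVV}. Arithmetic intersection theory is applied to vertical components in \cite{CD}. Our statements are analogues of the sieves of Ekedahl \cite{Ek} and Poonen \cite{Po}.

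The new step is to count each equation only \emph{modulo the relations which already hold on the subscheme that it cuts}. An anomalous component satisfies extra relations, so fewer equations are distinguishable on it. This saving compensates for its excess dimension. We therefore need no structure theorem for anomalous subvarieties, which matters because Frobenius produces new ones at every prime.

Our results are statistical. They do not settle the conjectures of \cite{AR} or \cite{CD}, which concern a thin family of subgroups and all subgroups respectively. Nor do they cover simple abelian varieties of higher dimension.

Section~\ref{applications} contains applications. Theorems~\ref{general} and~\ref{mean} are proved in Section~\ref{counting}, and Theorem~\ref{main} in Section~\ref{degree}.

\section{Applications to greatest common divisors}\label{applications}

In this section $G$ is $\Gm$ or a CM elliptic curve over $k$, and $\cV$ is the closure of a variety $V\subseteq G^N$ of dimension $d$.

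The Ailon--Rudnick Conjecture predicts that the closure of a suitable point of $\Gm^2$ meets $\ker[m]$ only at the origin, for infinitely many $m$. If all isogenies are allowed, the conclusion holds in every dimension and with positive density.

\begin{cor}\label{AR}
Let $V\subseteq G^N$ have codimension at least two. The $N\times N$ matrices $M$ over $R$ for which $\cV\cap\ker M$ is supported on the zero section have a density, and this density is positive.
\end{cor}

\begin{proof}
Let $A$ be the set in question. Let $A_Q\supseteq A$ be the set of matrices which kill no non-zero point of $\cV$ of order at most $Q$. It is a union of classes modulo $Q!$, so it has a density $\alpha_Q$. By Theorem~\ref{general} with $r=N\ge d+2$, the set $A_Q\setminus A$ has upper density $\ll\wt(\cV)Q^{-1/(2N)}$. Hence $A$ has a density, equal to $\alpha_Q+O(\wt(\cV)Q^{-1/(2N)})$ for every $Q$.

Now $A_Q$ contains all matrices which are invertible modulo $Q!$. Mertens' theorem gives
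\[
\alpha_Q\ge\prod_{\mathfrak l\ni Q!}\ \prod_{i=1}^N\bigl(1-|R/\mathfrak l|^{-i}\bigr)\gg(\log 2Q)^{-2},
\]
where $\mathfrak l$ runs over maximal ideals of $R$. For large $Q$ this exceeds the error term.
\end{proof}

For example, take the curve $(T,T+1,T-1)$ studied in \cite{CD}. For a positive proportion of the choices of the nine exponents, the three elements
\[
T^{a_i}(T+1)^{b_i}(T-1)^{c_i}-1\qquad(i=1,2,3)
\]
generate the unit ideal of $\Z[T,1/(T^3-T)]$.

Schinzel's conjecture on common roots of two lacunary polynomials, proved by Bombieri and Zannier, is one of the origins of the subject; see \cite{Zan}. With three polynomials we can treat all characteristics together.

\begin{cor}\label{lacunary}
Let $P_1,P_2,P_3\in\Z[x_1^{\pm1},\dots,x_N^{\pm1}]$ define a subset of codimension three of $\Gm^N$ over $\Q$. There is a finite set $\Sigma$ of primes with the following property. For all primitive $a\in\Z^N$ with $|a|\le D$, apart from a proportion $\ll_{P_1,P_2,P_3}\min(Q,D)^{-\delta}$, every non-zero common root of
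\[
P_i(t^{a_1},\dots,t^{a_N})\qquad(i=1,2,3)
\]
in any field of characteristic outside $\Sigma$ is a root of unity of order at most $Q$.
\end{cor}

\begin{proof}
Let $\Sigma$ be the set of primes below the vertical components of the scheme $P_1=P_2=P_3=0$. The map $t\mapsto(t^{a_1},\dots,t^{a_N})$ is an isomorphism over $\Z$ onto a subtorus of codimension $N-1$ and degree $\asymp|a|$. This subtorus determines $\pm a$. Apply Theorem~\ref{main} to each horizontal component.
\end{proof}

Multiplicities can also be included: the intersection has a limit law as a scheme.

\begin{cor}\label{law}
Suppose that $V$ has no torsion points and that $r\ge d+2$. For each zero-dimensional or empty closed subscheme $Z\subseteq\cV$, the $r\times N$ matrices $M$ with $\cV\cap\ker M=Z$ have a density. These densities have sum one.
\end{cor}

\begin{proof}
The points of $\cV$ of order at most $Q$ form a finite set $\Sigma_Q$ of closed points. For $x\in\Sigma_Q$, let $(\cO,\fm)$ be the completed local ring of $\cV$ at $x$, and let $J_M,J_Z\subseteq\cO$ be the ideals of $\ker M$ and $Z$. If $\fm^s\subseteq J_Z$, then by Nakayama's lemma $J_M=J_Z$ is equivalent to $J_M+\fm^{s+1}=J_Z$. This is a congruence condition on $M$, since $\cG(\cO/\fm^{s+1})$ is finite. Letting $Q\to\infty$ in Theorem~\ref{general}, we see that the density attached to $Z$ exists.

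For the last assertion, by Theorem~\ref{general} again, it suffices to fix $x$ and show that the upper density of the $M$ with $\operatorname{length}(\cO/J_M)>\ell$ tends to zero as $\ell\to\infty$. The group $\cG(\cO)$ is profinite, so $J_M$ makes sense for matrices over the profinite completion $\widehat R$.

Let $\mathfrak q\ne\fm$ be a prime of $\cO$. The rows $a\in\widehat R^N$ which vanish modulo $\mathfrak q$ form a closed subgroup. Its index is infinite, because $\cV\cap\cG^N[m]$ is Artinian for every $m$. So it has Haar measure zero. Adding one row at a time, we find that almost surely the dimension of the quotient of $\cO$ drops at each step until it is at most zero. As $r\ge\dim\cO$, almost every $\cO/J_M$ has finite length. The conditions $\operatorname{length}(\cO/J_M)>\ell$ thus define closed sets which decrease to a null set, and their measures bound the upper densities in question.
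\end{proof}

\section{Modules of relations: preliminary results}\label{prelim}

We now work in the general setting. Intersections are set-theoretic, and components carry the reduced structure. Let $F$ be the fraction field of $R$.

\subsection{Minimal sequences}
Let $L\subseteq R^N$ be a submodule of rank $\rho$. A \emph{minimal sequence} $b_1,\dots,b_\rho$ is obtained by choosing for $b_i$ a shortest vector of $L$ outside $Fb_1+\dots+Fb_{i-1}$. We put $\lambda_i=|b_i|$, and $\lambda_i=\infty$ for $\rho<i\le N$. Thus $\lambda_i$ is the least radius of a ball about $0$ containing $i$ vectors of $L$ independent over $F$, and $1\le\lambda_1\le\dots\le\lambda_N$.

\begin{lem}\label{lattice}
\begin{enumerate}
\item For $X\ge1$, the number of $a\in L$ with $|a|\le X$ is
\[
\ll X^{fN}\prod_{i=1}^N\min(\lambda_i,X)^{-f}.
\]
\item The covolume of $L$ in its real span is $\asymp(\lambda_1\cdots\lambda_\rho)^f$. There is an integer $\nu\ge1$, depending only on $R$ and $N$, such that for all $j\le\rho$
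\[
\nu\bigl(L\cap(Fb_1+\dots+Fb_j)\bigr)\subseteq Rb_1+\dots+Rb_j.
\]
\item Let $1\le\Lambda_1\le\dots\le\Lambda_i$. Suppose that $L$ contains independent vectors $c_1,\dots,c_{i-1}$ with $|c_l|\le2\Lambda_l$. Then the vectors of $R^N$ of norm at most $2\Lambda_i$ lie in
\[
\ll\Lambda_i^{fN}\prod_{l<i}(\Lambda_l/\Lambda_i)^f
\]
classes modulo $L$.
\end{enumerate}
\end{lem}

\begin{proof}
If $f=2$, write $R=\Z+\Z\omega$. The vectors $b_i,\omega b_i$ are independent over $\Z$, and any $2i-1$ vectors independent over $\Z$ span an $F$-space of dimension at least $i$. So in both cases the successive minima $\mu_s$ of the $\Z$-lattice $L$ are, up to bounded factors, the $\lambda_i$ repeated $f$ times.

Part (1) is now the standard bound $\ll\prod_s\max(1,X/\mu_s)$ for lattice points in a ball \cite{Henk}. The first claim of (2) is Minkowski's second theorem. Applied to $L\cap(Fb_1+\dots+Fb_j)$ and combined with Hadamard's inequality, it bounds the index of $Rb_1+\dots+Rb_j$ in this module. Take for $\nu$ the factorial of an integer bound.

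For (3), consider the sums $\sum u_lc_l$ with $u_l\in R$ and $|u_l|\le\Lambda_i/\Lambda_l$. There are $\gg\prod_{l<i}(\Lambda_i/\Lambda_l)^f$ of them. Adding them to representatives of norm at most $2\Lambda_i$ of distinct classes gives distinct vectors of norm $\ll\Lambda_i$. There are $\ll\Lambda_i^{fN}$ such vectors.
\end{proof}

\subsection{Separating the $\nu$-torsion}
A non-zero point killed by $\nu$ may specialise to zero. We avoid this by stratifying the base once and for all.

\begin{lem}\label{strata}
There are finitely many integral closed subschemes $T\subseteq\cS$, with open subsets $T^\circ\subseteq T$ covering $\cS$, such that the image of the zero section is open and closed in $\cG[\nu]\times_\cS T^\circ$.
\end{lem}

\begin{proof}
Let $T\subseteq\cS$ be integral and closed. Since $\cG[\nu]_T$ is finite over $T$, the zero section is one of its irreducible components. The other components meet it in a proper closed subset. Let $T^\circ$ be the complement of the image of that subset in $T$. Start with the components of $\cS$, continue with the components of each $T\setminus T^\circ$, and conclude by Noetherian induction.
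\end{proof}

We call the irreducible components of the sets $\cV\cap\cG^N_T$ the \emph{initial subschemes} of $\cV$.

\subsection{Cutting out a component by its shortest relations}
For $X\ge1$, let $\cY(X)$ be the set of integral closed $Y\subseteq\cV$ which are irreducible components of
\begin{equation}\label{short}
\cV\cap\bigcap_{a\in L_Y,\ |a|\le X}\ker a.
\end{equation}
If $M\in\cM(X)$, then every component $Y$ of $\cV\cap\ker M$ belongs to $\cY(X)$, because the set \eqref{short} lies between $Y$ and $\cV\cap\ker M$.

\begin{lem}\label{chain}
Let $Y\in\cY(X)$. Let $b_1,\dots,b_j$ be the vectors of norm at most $X$ in a minimal sequence of $L_Y$. Then there is a chain
\[
Y_0\supseteq Y_1\supseteq\dots\supseteq Y_j=Y,
\]
where $Y_0$ is an initial subscheme and $Y_i$ is a component of $Y_{i-1}\cap\ker b_i$.

The set $I=\{i:Y_i\ne Y_{i-1}\}$ has at most $n=\dim\cV$ elements. If $\cV$ is weak-transverse and $|I|=n$, then $1\in I$.
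\end{lem}

\begin{proof}
Choose $T$ so that the generic point $y$ of $Y$ lies over $T^\circ$. Let $Y_0$ be a component of $\cV\cap\cG^N_T$ containing $Y$, and choose each $Y_i$ to contain $Y$.

Let $a\in L_Y$ with $|a|\le X$. Then $a\in Fb_1+\dots+Fb_j$, so $\nu a$ vanishes on $Y_j$ by Lemma~\ref{lattice}(2). The part of $Y_j$ over $T^\circ$ is open and irreducible. The map $a$ sends it into $\cG[\nu]$, and sends $y$ to the zero section. By Lemma~\ref{strata}, $a$ vanishes on this open set, hence on $Y_j$. So $Y_j$ lies in \eqref{short}, and therefore $Y_j=Y$.

Each strict inclusion lowers the dimension, so $|I|\le\dim Y_0\le n$. Suppose that $\cV$ is weak-transverse. Then $n\ge1$, since closed points are torsion. If $|I|=n$, then $Y_0=\cV$, and $b_1$ does not vanish on $\cV$. Thus $1\in I$.
\end{proof}

\section{Main ingredients}\label{ingredients}

\subsection{Weights and the Arithmetic B\'ezout Theorem}
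Fix a locally closed immersion $\cG^N\subseteq\mathbb{P}^e_\Z$. Let $Y\subseteq\cG^N$ be integral and closed, with closure $\overline Y$ in $\mathbb{P}^e_\Z$. We define
\[
\wt(Y)=\begin{cases}
h(\overline Y)+\dim\overline Y\cdot\deg\overline Y_\Q&\text{if $Y$ has characteristic zero,}\\
\deg\overline Y\cdot\log p&\text{if $Y$ lies over $\mathbb{F}_p$.}
\end{cases}
\]
Degrees are taken over the prime field, and $h$ is the arithmetic degree for $\cO(1)$ with the Fubini--Study metric. For a variety $V$ over $k$ we put $h(V)=h(\overline\cV)$, so that $\wt(\cV)\asymp h(V)+\deg V$.

We use two facts from Bost, Gillet and Soul\'e \cite[\S\S2.3, 3.2]{BGS}. First, $h$ is non-negative on effective cycles; hence $\wt(Y)\ge\log2$. Second, let $P$ be an integral form of degree $m$ which does not vanish on $Y$. Then
\[
h(\operatorname{div}P|_{\overline Y})=m\,h(\overline Y)+\int_{\overline Y(\mathbb C)}\log\|P\|\;c_1(\cO(1))^{\dim\overline Y-1},
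\]
where the height of a component over $\mathbb{F}_p$ is its degree times $\log p$. We have $\|P\|\le|P|_1$, the sum of the absolute values of the coefficients. Together with the usual B\'ezout Theorem this gives
\begin{equation}\label{bez}
\sum_Z\wt(Z)\le(m+\log|P|_1)\,\wt(Y),
\end{equation}
where $Z$ runs over the components of $Y\cap\{P=0\}$.

Each $\cG^N_T$ in Lemma~\ref{strata} is cut out by finitely many fixed forms. Repeated use of \eqref{bez} shows that
\begin{equation}\label{initial}
\text{the initial subschemes of $\cV$ have total weight $\ll\wt(\cV)$.}
\end{equation}

\subsection{Intersection with one relation}

\begin{lem}\label{cut}
Let $Y\subseteq\cG^N$ be integral and closed, and let $a\in R^N\setminus L_Y$. The components of $Y\cap\ker a$ have total weight $\ll|a|^w\wt(Y)$.
\end{lem}

\begin{proof}
View $\cG$ in $\mathbb{P}^1_\cS$ or $\mathbb{P}^2_\cS$ as usual. A \emph{presentation} of a morphism from $\cG^N$ to a projective space is a finite set of tuples of integral forms on $\mathbb{P}^e$, the forms in a tuple having equal degree, with the following property. At each point of $\cG^N$ some tuple is non-zero, and every non-zero tuple gives homogeneous coordinates of the image. Presentations exist: write the morphism on finitely many basic affine open sets, and clear denominators so that each tuple vanishes outside its open set. For an $\cS$-morphism $u\colon\cG^N\to\cG$, let $\gamma_0(u)$ be the least value of $\max\deg P+\max\log|P|_1$ over its presentations.

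The group law is given by a complete system of addition laws of bidegree $(w,w)$. This is clear for $\Gm$. For Weierstrass curves such a system exists, in all characteristics, with coefficients that are integral polynomials in the Weierstrass coefficients \cite{BL}. Substituting presentations of $u$, of $v$ and of these coefficients, we get
\[
\gamma_0(u+v)\le w\bigl(\gamma_0(u)+\gamma_0(v)\bigr)+C
\]
for a constant $C\ge0$. So $\gamma=\gamma_0+C$ satisfies $\gamma(u+v)\le w(\gamma(u)+\gamma(v))$. As $2w=2^w$, it follows that $\gamma(2^su)\le2^{ws}\gamma(u)$. Writing $m=2^s+m'$ with $0\le m'<2^s$, induction on $s$ gives
\[
\gamma(mu)\le2w\,2^{ws}\gamma(u)\le4m^w\gamma(u).
\]
Now $a$ is a sum of at most $fN$ multiples, of size $\ll|a|$, of the fixed morphisms $\pm x_i$ and $\pm\omega x_i$. Hence $\gamma(a)\ll|a|^w$.

In an optimal presentation of $a$, choose a tuple which is non-zero at the generic point of $Y$. Compose it with the linear form whose zero set on $\cG$ is the zero section. The resulting form $P$ vanishes on $Y\cap\ker a$ but not on $Y$. The zero section is a Cartier divisor, so every component of $Y\cap\ker a$ has codimension one in $Y$. It is therefore a component of $Y\cap\{P=0\}$, and \eqref{bez} applies.
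\end{proof}

\subsection{Subgroups and their degrees}\label{subgroups}
Over a number field, with $R=\End(G)$, the connected subgroups $B\subseteq G^N$ of codimension $r$ correspond bijectively to the saturated submodules $L_B\subseteq R^N$ of rank $r$. The minima of $L_B$ satisfy
\begin{equation}\label{degB}
\deg B\asymp(\lambda_1\cdots\lambda_r)^w;
\end{equation}
see \cite{BMZ} and \cite[\S4.2]{CVV}.

Schmidt \cite{Sch} proved that, for $0<r<N$ and $H$ large, there are $\gg H^N$ subspaces of $F^N$ of dimension $r$ and height at most $H$. This height is comparable to the covolume of the intersection with $R^N$. By Lemma~\ref{lattice}(2) and \eqref{degB}, for large $D$ there are
\begin{equation}\label{schmidt}
\gg D^{N/\tau}
\end{equation}
connected subgroups of codimension $r$ and degree at most $D$.

\section{Counting the components}\label{counting}

Fix $X\ge1$. For each $Y\in\cY(X)$ fix a minimal sequence of $L_Y$ and a chain as in Lemma~\ref{chain}, and put $Y_i=Y$ for $j<i\le N$. For $1\le i\le N$, let $\Lambda_i$ be the largest power of $2$ not exceeding $\min(\lambda_i,X)$. The \emph{type} of $Y$ is $(\Lambda_1,\dots,\Lambda_N;I)$.

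With $\Lambda_0=1$, we attach to a type the numbers
\[
t_m=\frac{\Lambda_m}{\Lambda_{m-1}}\ge1,\qquad n_m=N-m+1,\qquad c_m=|I\cap\{m,\dots,N\}|,
\]
and
\[
\Phi_i=\Lambda_i^{fN}\prod_{l<i}(\Lambda_l/\Lambda_i)^f=\prod_{m\le i}t_m^{fn_m}.
\]
In particular $\Phi_N=(\Lambda_1\cdots\Lambda_N)^f$. By Lemma~\ref{lattice}(1), for $Y$ of this type,
\begin{equation}\label{prob}
\frac{\#\{M\in\cM(X):\text{the rows of $\nu M$ lie in $L_Y$}\}}{\#\cM(X)}\ll\Phi_N^{-r}.
\end{equation}
This also bounds the proportion of $M$ with $Y\subseteq\ker M$.

\begin{propo}\label{key}
Fix a type. Let $\cY_i$ be the set of subschemes which occur as $Y_i$ for some $Y$ of this type, and let $W_i$ be their total weight. Then
\[
W_i\ll\wt(\cV)\prod_{l\in I,\ l\le i}\Lambda_l^w\Phi_l\qquad(0\le i\le N).
\]
In particular, the subschemes of this type have total weight
\begin{equation}\label{WN}
W_N\ll\wt(\cV)\prod_{m=1}^Nt_m^{fc_m(n_m+\tau)}.
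\end{equation}
\end{propo}

\begin{proof}
The case $i=0$ is \eqref{initial}. If $i\notin I$, then $\cY_i=\cY_{i-1}$.

Let $i\in I$ and $Z\in\cY_{i-1}$. Any chain with $Y_{i-1}=Z$ provides independent vectors $b_1,\dots,b_{i-1}\in L_Z$ with $|b_l|<2\Lambda_l$. Every member of $\cY_i$ which follows $Z$ in a chain is a component of $Z\cap\ker b$, for some $b\notin L_Z$ with $|b|<2\Lambda_i$. The set $Z\cap\ker b$ depends only on the class of $b$ modulo $L_Z$. By Lemma~\ref{lattice}(3) there are $\ll\Phi_i$ such classes, and by Lemma~\ref{cut} each contributes weight $\ll\Lambda_i^w\wt(Z)$. Summing over $Z$ gives $W_i\ll\Lambda_i^w\Phi_iW_{i-1}$.

Finally, \eqref{WN} follows from the identity $\Lambda_i^w\Phi_i=\prod_{m\le i}t_m^{f(n_m+\tau)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mean}]
Put $\sigma=n+n/N$. We claim that $c_m(n_m+1)\le\sigma n_m$ for every type that occurs and every $m$. Note that $c_m\le n_m$. So if $c_m\le n-1$, then
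\[
c_m(n_m+1)\le(n-1)n_m+n_m=n\,n_m.
\]
If $c_m=n$, then $m=1$ by Lemma~\ref{chain}, and the claim is an equality. Thus \eqref{WN} gives
\begin{equation}\label{sigma}
W_N\ll\wt(\cV)\,\Phi_N^\sigma.
\end{equation}
The number $\Phi_N$ is a power of $2$, and $\ll(s+1)^N$ types have $\Phi_N=2^s$.

For (1), take $X$ so large that each of the finitely many submodules of index at most $Q$ is generated by vectors of norm at most $X$. The subschemes to be counted then belong to $\cY(X)$, and they have $\Phi_N\ll Q$ by Lemma~\ref{lattice}(2). Summing \eqref{sigma} over these types proves (1).

For (2), by \eqref{prob} and \eqref{sigma} the average is
\[
\ll\wt(\cV)\sum_{s\ge0}(s+1)^N2^{s(\sigma-r)}.
\]
The series converges, because $\sigma<n+1\le r$.
\end{proof}

To remove the transversality assumption we need one more saving. If the last relation $b_N$ cuts, its class almost determines $L_Y$. When counting matrices we then need not distinguish the components that it produces.

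\begin{propo}\label{keytwo}
Fix a type. Put $\epsilon=1$ if $N\in I$, and $\epsilon=0$ otherwise. The proportion of $M\in\cM(X)$ for which $\cV\cap\ker M$ has a component of this type is
\[
\ll\wt(\cV)\prod_{m=1}^Nt_m^{fE_m},\qquad\text{where }E_m=(c_m-r)n_m+\tau(c_m-\epsilon).
\]
\end{propo}

\begin{proof}
Weights are at least $\log2$, so $\#\cY_i\ll W_i$. If $\epsilon=0$, multiply \eqref{WN} by \eqref{prob}.

Let $\epsilon=1$. Then $j=N$ for every $Y$ of this type. Attach to $Y$ the pair
\[
(Z,\ b_N\bmod L_Z),\qquad Z=Y_{N-1}.
\]
As in the proof of Proposition~\ref{key}, there are $\ll W_{N-1}\Phi_N$ such pairs. For each of them choose one subscheme $Y^*$ of the given type which produces it. If $Y$ produces the same pair, Lemma~\ref{lattice}(2) gives
\[
\nu L_Y\subseteq Rb_1+\dots+Rb_N\subseteq L_Z+Rb_N\subseteq L_{Y^*}.
\]
So $Y\subseteq\ker M$ implies that the rows of $\nu M$ lie in $L_{Y^*}$. By \eqref{prob}, the proportion in question is $\ll W_{N-1}\Phi_N^{1-r}$. In view of Proposition~\ref{key}, this improves the product of \eqref{WN} and \eqref{prob} by the factor $\Lambda_N^w=\prod_mt_m^{f\tau}$, as required.
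\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
We first show that $E_m\le-1$ for every type that occurs and every $m$. The number $c_m-\epsilon$ counts the elements of $I$ in $\{m,\dots,N-1\}$, so it is at most $n_m-1$. Hence
\[
E_m\le(c_m+\tau-r)n_m-\tau.
\]
This is at most $-1$ whenever $c_m+\tau\le r$. As $c_m\le n$, that settles case (a), and also case (b) unless $c_m=n$. In the remaining case $m=1$ by Lemma~\ref{chain}, and $E_1\le-N+2n\le-1$.

By Proposition~\ref{keytwo}, each type therefore occurs for a proportion
\[
\ll\wt(\cV)\prod_mt_m^{-f}=\wt(\cV)\,\Lambda_N^{-f}
\]
of the matrices.

Suppose that $\cV\cap\ker M$ is not $Q$-bounded. Then some component $Y$ is killed by no integer between $1$ and $Q$. If the index $[R^N:L_Y]$ is finite, it kills $Y$; so this index exceeds $Q$. Lemma~\ref{lattice}(2) gives $\lambda_N^{fN}\gg Q$, and thus
\[
\Lambda_N^f\gg\min(Q^{1/N},X^f).
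\]
There are $\ll(s+1)^N$ types with $\Lambda_N=2^s$. Summing $\wt(\cV)\Lambda_N^{-f}$ over the types which satisfy the last inequality proves the theorem.
\end{proof}

\section{Subgroups of bounded degree and the critical codimension}\label{degree}

We return to a number field $k$, with $R=\End(G)$ and $n=d+1$.

\begin{proof}[Proof of Theorem~\ref{main}]
In each case of the statement, Theorem~\ref{general} applies to $\cV$. We may assume that $D$ is large, since otherwise the bound is trivial for a suitable $c$. Put
\[
X_0=D^{1/(wr)},\qquad U=\min(Q^{1/N},X_0),\qquad K=U^{1/(4frN)}.
\]
By \eqref{schmidt} there are $\gg X_0^{frN}$ subgroups $B$ under consideration. By \eqref{degB}, the minima of each $L_B$ satisfy $\lambda_1\cdots\lambda_r\ll X_0^r$.

We first discard the $B$ with $\lambda_r>KX_0$. Let $\Lambda_i$ be the largest power of $2$ not exceeding $\lambda_i$. The saturated module $L_i=R^N\cap(Fb_1+\dots+Fb_i)$ is determined by $L_{i-1}$ and the class of $b_i$ modulo $L_{i-1}$. By Lemma~\ref{lattice}(3), the number of $B$ with given $\Lambda_1,\dots,\Lambda_r$ is
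\[
\ll\prod_{i=1}^r\Bigl(\Lambda_i^{fN}\prod_{l<i}(\Lambda_l/\Lambda_i)^f\Bigr)\le(\Lambda_1\cdots\Lambda_r)^{fN}\,\frac{\Lambda_1}{\Lambda_r}.
\]
For fixed ratios $\Lambda_i/\Lambda_1$, the sum over $\Lambda_1$ is geometric and is $\ll X_0^{frN}\Lambda_1/\Lambda_r$. At most $(s+1)^r$ choices of the ratios have $\Lambda_r/\Lambda_1=2^s$. Since $\Lambda_1\ll X_0$, the condition $\lambda_r>KX_0$ forces $2^s\gg K$. So the discarded subgroups form a proportion $\ll K^{-1/2}$.

For any other $B$, a minimal sequence of $L_B$ gives a matrix $M\in\cM(KX_0)$. This matrix determines $B$, and $\cB\subseteq\ker M$. If $\cV\cap\cB$ is not $Q$-bounded, then neither is $\cV\cap\ker M$. By Theorem~\ref{general} with $\eta=1/2$, the number of such $B$ is
\[
\ll\wt(\cV)\,(KX_0)^{frN}U^{-1/2}=\wt(\cV)\,X_0^{frN}U^{-1/4}.
\]
The total proportion is thus $\ll\wt(\cV)\,U^{-1/(8frN)}$. To conclude, note that $U\ge\min(Q,D)^{1/(2N)}$ and $16frN^2\le32N^3$.
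\end{proof}

We end by showing that, in every dimension, $d+1$ equations are not enough.

\begin{propo}\label{sharp}
Assume that $R$ is a principal ideal domain and that $N>d+1$. Let $V=\{P\}\times G^d$, where the coordinates of $P\in G^{N-d}(k)$ are independent over $R$. Then $V$ is weak-transverse, and for every $Q$ the $(d+1)\times N$ matrices $M$ for which $\cV\cap\ker M$ is $Q$-bounded have density zero.
\end{propo}

\begin{proof}
The first claim is clear. Outside a set of density zero, $M$ has rank $d+1$ and its last $d$ columns have rank $d$. After multiplying on the left by an element of $\mathrm{GL}_{d+1}(R)$, which does not change the kernel, we can write
\[
M=\begin{pmatrix}M_1&M_2\\ a&0\end{pmatrix},\qquad\det M_2\ne0,\quad 0\ne a\in R^{N-d}.
\]
The isogeny $M_2$ is surjective in every fibre. So whenever $P$ is integral at $\fp$ and $a(P)$ reduces to zero there, $\cV\cap\ker M$ has a point above the reduction of $P$.

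Let $\Sigma$ be the finite set of primes which divide $\Delta$, or at which $P$ is not integral or reduces to a point of order at most $Q$. If $\cV\cap\ker M$ is $Q$-bounded, then $a(P)$ is a $\Sigma$-integral point of $\cG$ minus its zero section. There are finitely many such points, by Siegel's theorem or by the finiteness of solutions of the unit equation. As $a\mapsto a(P)$ is injective, $a$ belongs to a finite set. For each such $a$, the vector $(a,0)$ lies in the $F$-span of the rows of the original matrix. Since $d+1<N$, this is a non-trivial algebraic condition on that matrix, and so it holds with density zero.
\end{proof}

\begin{thebibliography}{BCMOS}

\bibitem[AR]{AR} N. Ailon and Z. Rudnick, \emph{Torsion points on curves and common divisors of $a^k-1$ and $b^k-1$}, Acta Arith. \textbf{113} (2004).

\bibitem[BCMOS]{BCMOS} F. Barroero, L. Capuano, L. M\'erai, A. Ostafe and M. Sha, \emph{Multiplicative and linear dependence in finite fields and on elliptic curves modulo primes}, arXiv:2008.00389.

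\bibitem[BMZ]{BMZ} E. Bombieri, D. Masser and U. Zannier, \emph{Intersecting a curve with algebraic subgroups of multiplicative groups}, Int. Math. Res. Not. (1999).

\bibitem[BL]{BL} W. Bosma and H. W. Lenstra, Jr., \emph{Complete systems of two addition laws for elliptic curves}, J. Number Theory \textbf{53} (1995).

\bibitem[BGS]{BGS} J.-B. Bost, H. Gillet and C. Soul\'e, \emph{Heights of projective varieties and positive Green forms}, J. Amer. Math. Soc. \textbf{7} (1994).

\bibitem[BCZ]{BCZ} Y. Bugeaud, P. Corvaja and U. Zannier, \emph{An upper bound for the G.C.D. of $a^n-1$ and $b^n-1$}, Math. Z. \textbf{243} (2003).

\bibitem[CD]{CD} F. Campagna and G. A. Dill, \emph{Arithmetic unlikely intersections in powers of the multiplicative group}, with an appendix joint with R. Wilms, arXiv:2607.15741.

\bibitem[CKSZ]{CKSZ} M.-C. Chang, B. Kerr, I. E. Shparlinski and U. Zannier, \emph{Elements of large order on varieties over prime finite fields}, J. Th\'eor. Nombres Bordeaux \textbf{26} (2014).

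\bibitem[CVV]{CVV} S. Checcoli, F. Veneziano and E. Viada, \emph{On torsion anomalous intersections}, Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. \textbf{25} (2014).

\bibitem[DO]{DO} G. A. Dill and N. Ottolini, \emph{On the Zilber--Pink conjecture for complex semiabelian varieties}, arXiv:2612.22379.

\bibitem[Ek]{Ek} T. Ekedahl, \emph{An infinite version of the Chinese remainder theorem}, Comment. Math. Univ. St. Paul. \textbf{40} (1991).

\bibitem[GM]{GM} R. Gupta and M. R. Murty, \emph{Primitive points on elliptic curves}, Compositio Math. \textbf{58} (1986).

\bibitem[HP]{HP} P. Habegger and J. Pila, \emph{O-minimality and certain atypical intersections}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{49} (2016).

\bibitem[He]{Henk} M. Henk, \emph{Successive minima and lattice points}, Rend. Circ. Mat. Palermo (2) Suppl. \textbf{70} (2002).

\bibitem[KMS]{KMS} B. Kerr, J. Mello and I. E. Shparlinski, \emph{On elements of large order of elliptic curves and multiplicative dependent images of rational functions over finite fields}, arXiv:2008.00433.

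\bibitem[Ma]{Mat} C. R. Matthews, \emph{Counting points modulo $p$ for some finitely generated subgroups of algebraic groups}, Bull. London Math. Soc. \textbf{14} (1982).

\bibitem[O1]{O1} OpenAI, \emph{The abelian Zilber--Pink conjecture}, preprint, September 2026.

\bibitem[O2]{O2} OpenAI, \emph{Effective Zilber--Pink for mixed Shimura varieties}, preprint, December 2026.

\bibitem[Po]{Po} B. Poonen, \emph{Bertini theorems over finite fields}, Ann. of Math. \textbf{160} (2004).

\bibitem[Sc]{Sch} W. M. Schmidt, \emph{On heights of algebraic subspaces and diophantine approximations}, Ann. of Math. \textbf{85} (1967).

\bibitem[Si]{Sil} J. H. Silverman, \emph{Generalized greatest common divisors, divisibility sequences, and Vojta's conjecture for blowups}, Monatsh. Math. \textbf{145} (2005).

\bibitem[Za]{Zan} U. Zannier, \emph{Some problems of unlikely intersections in arithmetic and geometry}, Ann. of Math. Stud. 181, Princeton University Press, 2012.

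\end{thebibliography}

\end{document}
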